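\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bK}{\mathbb K}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bX}{\mathbb X}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
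\newcommand{\one}{\mathbf 1}
\newcommand{\Av}{\on{Av}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ind}{\on{Ind}}
\newcommand{\ind}{\on{ind}}
\newcommand{\Res}{\on{Res}}
\newcommand{\Spr}{\on{Spr}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ul}{{\underline\lambda}}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}
\title{Gamma motives, unipotent classes and the Braverman--Kazhdan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the acyclicity theorem for gamma sheaves on a reductive group in two ways. We prove it for motives over any noetherian base of finite dimension. We also remove the centrality hypothesis: for every Weyl group equivariant complex on the maximal torus, the Harish-Chandra transforms of its invariant induction are supported on the cosets that meet certain unipotent classes, given by the Springer correspondence. The Braverman--Kazhdan conjecture is the case of the trivial class. The bound is attained by the isotypic components of induced gamma sheaves. The converse of the theorem holds for $\on{GL}_n$ and fails for $G_2$.
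\end{abstract}

\maketitle

\section{Introduction}

The Fourier--Deligne transform on square matrices is compatible with parabolic induction for a simple reason. If $U$ is the upper unitriangular group, the kernel $\tr^*\cL_\psi$ has no compactly supported cohomology on a coset $xU$ unless $x$ is upper triangular. In \cite{BK1,BK2} Braverman and Kazhdan introduced analogues $\Psi_G$ of this kernel on any reductive group $G$, the \emph{gamma sheaves}, and predicted that they behave in the same way.

\begin{conjecture}\label{BK}
Let $P\subset G$ be a parabolic subgroup with unipotent radical $U_P$. Then $R\Gamma_c(xU_P,\Psi_G)=0$ for all $x\notin P$.
\end{conjecture}

Semisimple rank one was settled in \cite{BK2}, and $\on{GL}_n$ by Cheng and Ng\^o \cite{CN}. Chen \cite{C1} proved the conjecture for $D$-modules, with $G$ arbitrary and $P$ a Borel subgroup. The gamma sheaf has the form
\[\Phi_\cF=\Ind(\cF)^W,\]
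where $\cF$ is a complex on the maximal torus $T$, equivariant for the Weyl group $W$. In \cite{C2} Chen conjectured that the acyclicity holds whenever $\cF$ is \emph{central}. This means that for every Kummer local system $\cL$ on $T$, the group $W_\cL$ generated by the reflections $s_\alpha$ with $\check\alpha^*\cL$ trivial acts on $H^*_c(T,\cF\otimes\cL)$ by the sign character. This is now a theorem for $D$-modules and $\ell$-adic sheaves, by work of Chen \cite{C3} and Bezrukavnikov, Ionov, Tolmachov and Varshavsky \cite{BITV}; see \cite[Theorem 3.4]{BD}. General parabolic subgroups are treated in \cite{C4}, and Gannon and Ginzburg \cite{GG} gave another proof for $D$-modules.

These results leave two questions. The first is what happens when $\cF$ is not central. The second is whether the acyclicity already holds for the underlying motives. This cannot be deduced from the results above, because realization functors are not known to be conservative.

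Here are our answers. We work with $\ell$-adic sheaves, with holonomic $D$-modules, or with motives over a noetherian base $S$ of finite dimension. The group is split, the coefficients have characteristic zero, and there is no condition on the characteristic of the base.

Let $E\ne0$ be a representation of $W$. We say that $\cF$ has \emph{type $E$} if, for every $\cL$, all irreducible constituents of the $W_\cL$-module $H_c^*(T,\cF\otimes\cL)$ occur in $E$. Definition \ref{type} gives an equivalent condition that makes sense for motives. Every $\cF$ has some type, and type $\sgn$ means central. Let $Z_E$ be the closed set of unipotent elements that supports the $E$-component of the Springer sheaf. We normalize the Springer action so that $Z_\sgn=\{1\}$.

\begin{thm}[see Theorem \ref{main}]\label{A}
Let $\cF$ be a complex or a motive of type $E$, and let $x$ be a geometric point of $G$. Then
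\[R\Gamma_c(xU_P,\Phi_\cF)=0\qquad\text{unless}\qquad xP\cap Z_E\neq\emptyset.\]
\end{thm}

For example, let $G=\on{GL}_n$ and let $E$ be the $j$-th exterior power of the permutation representation, twisted by $\sgn$. Then $u-1$ has rank at most $j$ for $u\in Z_E$. So $\Phi_\cF$ is acyclic on $xU$ as soon as some block $(x_{ab})_{a>m\geq b}$ has rank greater than $j$. Chen's conjecture is the case $j=0$.

In \S\ref{gamma} we attach a gamma object $\Psi_T$ on $T$ to any $W$-stable collection of cocharacters and any object $\cE$ on $\bA^1_S$ whose compactly supported direct image to $S$ is zero. We put $\Psi_G=\Phi_{\Psi_T}$. The usual gamma sheaves arise when $\cE$ is an Artin--Schreier sheaf or an exponential $D$-module.

\begin{thm}[see Corollary \ref{BKmot} and Theorem \ref{commutes}]\label{B}
Conjecture \ref{BK} holds for gamma motives over $S$. The compactly supported direct image of $\Psi_G$ on $G/U_P$ is, up to shift and Tate twist, the gamma motive of $P/U_P$. Convolution with $\Psi_G$ commutes with induction from $T$.
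\end{thm}

The next theorem says how far Theorem \ref{A} can be reversed. Let $Z\neq\emptyset$ be a closed union of unipotent classes, and let $E_Z$ be the sum of the irreducible $E$ with $Z_E\subset Z$.

\begin{thm}[see Theorems \ref{sharp}, \ref{converse} and Proposition \ref{G2}]\label{C}
Let the base be an algebraically closed field.
\begin{enumerate}
\item Let $\Psi_T$ be a usual gamma sheaf or gamma $D$-module and let $\cF=\Psi_T\otimes\sgn\otimes E_Z$, which has type $E_Z$. Then $\Phi_\cF$ is acyclic on all $U_P$-cosets in $xP$ if and only if $xP\cap Z=\emptyset$.
\item Let $B=TU$ be a Borel subgroup, and let $\cF$ be any equivariant complex or motive such that $R\Gamma_c(xU,\Phi_\cF)=0$ for all $x\notin ZB$. If $Z=\{1\}$ or $G=\on{GL}_n$, then $\cF$ has type $E_Z$. For $G_2$ this implication is false in general.
\end{enumerate}
\end{thm}

The proofs use neither Harish-Chandra bimodules nor categorical centers. On the Bruhat cell of $w$, the cohomology in question is obtained from $\cF$ by an integral transform with a kernel $\cK_w$ on $T\times T$. The decomposition of Kawanaka \cite{K} and Deodhar \cite{De} shows that $\cK_w$ is built from Kummer objects on translated subtori. Such motives carry a $t$-structure, by the method of Levine \cite{Le}. The main observation is that restriction to $T\times\{1\}$ is exact on the composition series of $\cK_w$ and loses no factor. This restriction is computed by the Springer sheaf, which therefore controls the whole kernel. The outcome is a description of the Harish-Chandra transform of every $\Phi_\cF$ up to extensions (Theorem \ref{structure}). The relation between Bruhat cells, unipotent classes and Springer theory has been studied for other purposes by Lusztig \cite{L2} and Trinh \cite{T}.

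Section 2 fixes notation. Section 3 studies the kernel $\cK_w$. Section 4 defines types and gamma motives. Section 5 proves the vanishing theorem and its converses, and Section 6 treats convolution.

\section{Notations}

\subsection{Group data}
Let $G$ be a split connected reductive group, obtained by base change from $\bZ$. Fix $T\subset B=TU$, and put $\cB=G/B$ and $N=\dim U$. Let $\bX$ be the cocharacter lattice of $T$. A standard parabolic subgroup is written $P=LU_P$ with $T\subset L$, and $W_L$ is the Weyl group of $L$. We fix a pinning. For a simple reflection $s$, let $\dot s$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and let $\dot w$ be the product of these along a reduced word for $w$.

We say that $G$ has \emph{connected center} if the quotient of the character lattice by the root lattice is torsion free. This property passes to Levi subgroups. Every $G$ embeds in the group $G'=(G\times T)/Z(G)$, which has connected center and the same derived group.

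\subsection{Sheaves and motives}
For $Y$ separated of finite type over $S$, the $\bK$-linear category $D(Y)$ is one of the following.
\begin{itemize}
\item[(M)] $S$ is noetherian of finite dimension, $\bK=\overline\bQ$, and $D(Y)$ is the category of constructible Beilinson motives \cite{CD1} with coefficients in $\bK$.
\item[(E)] $S=\Spec k$ with $k$ algebraically closed, $\bK=\overline\bQ_\ell$ with $\ell\neq\on{char}k$, and $D(Y)=D^b_c(Y,\bK)$.
\item[(D)] $S=\Spec\bC$, $\bK=\bC$, and $D(Y)$ is the bounded derived category of holonomic $D$-modules.
\end{itemize}
We write $\one$ for the constant object, placed in degree zero in the conventions for sheaves, and $\cM\tw n=\cM(n)[2n]$. Tate twists are ignored in (E) and (D). Convolution $*$ is taken with compact supports. Over a field, $\ell$-adic realization commutes with the six operations \cite{CD2}.

Besides base change, the projection formula and localization, we use three standard facts.
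\begin{itemize}
\item An object whose pull-back to every geometric point vanishes is zero. In (E) and (D), geometric points are understood to be closed points.
\item If $f$ is a Zariski locally trivial $\bA^n$-bundle, then $f_!\one=\one\tw{-n}$.
\item If $f$ is finite and invariant under a finite group $\Gamma$, and each geometric fiber is a single orbit, then $(f_!\one)^\Gamma=\one$. This follows from the first fact.
\end{itemize}

\subsection{Finite groups}
An equivariant object for a finite group $\Gamma$ is an object of $D(Y)$ with isomorphisms $\gamma^*\cM\simeq\cM$ satisfying the cocycle condition. We write $D_W(T)$ for the category of $W$-equivariant objects on $T$, and $\ind$ for induction of equivariant objects from a subgroup. If $\Gamma$ acts trivially on $Y$, then $\cM$ is the sum of its isotypic components. An irreducible representation \emph{occurs} in $\cM$ if its component is non-zero. If all three maps of a distinguished triangle are equivariant, the invariants form a direct summand of it, hence a distinguished triangle.

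\section{The Grothendieck--Springer kernel}

\subsection{Induction and restriction}
Let $\widetilde G=\{(g,yB):y^{-1}gy\in B\}$. Consider the proper map
\[h:\widetilde G\to G\times T,\qquad h(g,yB)=(g,\ y^{-1}gy\bmod U),\]
and put $\cS=\cS_G=h_!\one$. Induction is the functor $\Ind(\cF)=\pr_{G!}(\cS\otimes\pr_T^*\cF)$. For motives, the Weyl group action on $\cS$ comes from a Chow group computation, as in \cite{E}. We include the version we need.

\begin{lemma}\label{ff}
In (M), assume that $S$ is the spectrum of $\bZ$ or of a field. Let $T^\circ\subset T$ be open and dense in every fiber. Then restriction to $G\times T^\circ$ is fully faithful on iterated extensions of the objects $\sigma^*\cS$, where $\sigma$ runs over the automorphisms of the torus $T$.
\end{lemma}

\begin{proof}
Let $m$ be the relative dimension of $G$. In (E) and (D), smallness of $\widetilde G\to G$ shows that $\cS[m]$ is perverse and that none of its constituents is killed by the restriction. This gives the lemma.

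In (M), let $p:Y\to S$ be the fiber product over $G\times T$ of two copies of $\widetilde G$, twisted by $\sigma$ and $\sigma'$. Base change and the smoothness of $\widetilde G$ give
\[\Hom(\sigma^*\cS,\sigma'^*\cS[i])=\Hom(\one,p^!\one\tw{-m}[i]).\]
The scheme $Y$ is closed in $\widetilde G\times_G\widetilde G$. The latter is a union of pieces $G\times^{B'}B'$, where $B'=B\cap\dot vB\dot v^{-1}$. Each piece has relative dimension $m$ and is smooth over $T$. Hence the part of $Y$ over $T\setminus T^\circ$ has fibers of dimension less than $m$.

Stratify this part by connected regular affine schemes. On each stratum, absolute purity gives $p^!\one=\one\tw e$ with $e<m$. Regular schemes have no motivic cohomology of negative weight (see \cite[\S14]{CD1} for both facts). By localization, restriction is bijective on the groups above for all $i$. The five lemma finishes the proof.
\end{proof}

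Let $T_{rs}\subset T$ be the locus where no root equals $1$. Over $T_{rs}$ we have $\widetilde G=G/T\times T_{rs}$, with the $W$-action $u(yT,t)=(y\dot u^{-1}T,u(t))$. By Lemma \ref{ff}, the resulting $W$-equivariant structure on $\cS|_{G\times T_{rs}}$ extends uniquely to $\cS$. For a general base in (M) we pull it back from $\bZ$. For $\cF\in D_W(T)$ we can now define
\[\Phi_\cF=\Phi^G_\cF=\Ind(\cF)^W.\]
Over an algebraically closed field $k$, uniqueness shows that the equivariant structure is compatible with realization and with conjugation by $G(k)$. It also shows that $\Phi^{G'}_{i_*\cF}=i_*\Phi^G_\cF$, where $i$ denotes the embedding $G\to G'$ and that of the maximal tori.

Let $\Res_P:D(G)\to D(L)$ be $*$-restriction to $P$ followed by compactly supported direct image. For perverse sheaves, the formula below is \cite[Proposition 3.4]{C2}.

\begin{prop}\label{res}
Let $n=\dim U_P$ and $\cF\in D_W(T)$. Restriction to the locus $yB\in P/B$ induces an isomorphism $\Res_P\Phi^G_\cF\simeq\Phi^L_\cF\tw{-n}$.
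\end{prop}

\begin{proof}
It suffices to show that $\Res_P\cS_G\simeq\ind_{W_L}^W\cS_L\tw{-n}$ equivariantly on $L\times T$, the projection to $\cS_L\tw{-n}$ being the stated restriction. In (M) we may work over $\bZ$.

Stratify $\{(g,yB)\in\widetilde G:g\in P\}$ by the $P$-orbit of $yB$. For $v$ minimal in $W_Lv$, the stratum is $P\times^{B'}B'$ with
\[B'=(B\cap L)\ltimes U',\qquad U'=U_P\cap\dot vU\dot v^{-1}.\]
It is a locally trivial bundle over $\widetilde L$ with fiber $U_P/U'\times U'\simeq\bA^n$, so it contributes $v^*\cS_L\tw{-n}$. By Lemma \ref{ff} for $L$, it is enough to construct the isomorphism over $T_{rs}$.

Over $T_{rs}$ the space is the disjoint union of the pieces $P\dot v/T\times T_{rs}$. The group $W$ permutes them transitively, and $W_L$ is the stabilizer of $P/T\times T_{rs}$. This piece is a $W_L$-equivariant $\bA^n$-bundle over $L/T\times T_{rs}$, as required.
\end{proof}

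\subsection{Springer sheaves}
For the rest of this section, $S=\Spec k$ with $k$ algebraically closed. Let $\delta$ be the skyscraper at $1\in T$. For a representation $E$ of $W$, put $\Spr_E=\Phi_{\delta\otimes E}$ and let $Z_E$ be its closed support. \emph{In setting (M), $\Spr_E$ always denotes the $\ell$-adic sheaf}, for some $\ell\ne\on{char}k$.

We recall the following from Springer theory \cite{L1}. The complex $\Ind(\delta)[2N]$ is a semisimple self-dual perverse sheaf. Its simple summands are the $\Spr_E[2N]$ with $E$ irreducible, and they include the intersection complex of the closure of every unipotent class. One has $Z_\sgn=\{1\}$. The group $W$ acts trivially on the stalk of $\Ind(\delta)$ at a regular unipotent element.

\subsection{Toric objects}
In (M), let $k_0\subset k$ be the algebraic closure of the prime field. In (E) and (D), let $k_0=k$. The objects of this subsection, and the kernels $\cK_w$ below, are taken over $k_0$. They are pulled back to $k$ when paired with an object over $k$.

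Fix compatible primitive roots of unity in $k_0$. Let $A$ be a torus, and let $\chi$ be a character of its cocharacter lattice, of finite order $m$ invertible in $k_0$. The Kummer object $\cL_\chi$ is the $\chi$-isotypic summand of $[m]_!\one$. These objects are invertible, and are compatible with tensor products and with pull-back by homomorphisms.

\begin{definition}
A \emph{toric object} on a torus $H$ is a translate of $i_*\cL_\chi[\dim A](n)$, where $i:A\to H$ is a subtorus and $n\in\bZ$. We write $\cC(H)$ for the triangulated category generated by the toric objects.
\end{definition}

If $\phi:H'\to H$ is a translate of a homomorphism of tori, then $\phi_!\one\in\cC(H)$. Indeed, a homomorphism is the composite of a split projection, a radicial isogeny, an \'etale isogeny and a closed embedding.

\begin{lemma}\label{tstr}
The category $\cC(H)$ has a bounded $t$-structure whose heart has finite length. Its simple objects are the toric objects, and they have endomorphism ring $\bK$. In (E) and (D) it is the perverse $t$-structure. In (M), realization is $t$-exact.
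\end{lemma}

\begin{proof}
In (E) and (D), toric objects are simple perverse sheaves, so the lemma is clear.

Consider (M). By the theorems of Borel and Quillen on the $K$-theory of number fields and finite fields, $H^j(k_0,\bK(m))=0$ for $j\le0$, unless $j=m=0$. The same then holds for a torus over $k_0$, whose cohomology is a sum of groups $H^{j-i}(k_0,\bK(m-i))$ with $i\geq0$. Passing to a summand, we see that for $j\le0$ the group $H^j(A,\cL_\chi(m))$ vanishes unless $j=m=0$ and $\chi=1$, in which case it is $\bK$.

Let $\cA,\cA'$ be toric objects, with supports of dimensions $a,a'$, Kummer objects $\cL,\cL'$ and twists $n,n'$. The reduced intersection of the supports is a disjoint union of translated tori $\Delta$ of some dimension $e$. Base change and purity give
\[\Hom(\cA,\cA'[j])=\bigoplus_\Delta H^{j-(a-e)-(a'-e)}\bigl(\Delta,\cL^{-1}\otimes\cL'(n'-n-a'+e)\bigr).\]
For $j\leq0$ this is zero, unless $j=0$ and $\cA\simeq\cA'$, when it is $\bK$. These vanishings imply that the iterated extensions of toric objects form the heart of a bounded $t$-structure with the stated simple objects \cite[1.3.13--1.3.14]{BBD}. Realization preserves toric objects, so it is $t$-exact.
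\end{proof}

\subsection{Averaging along subtori}\label{avg}
Let $W$ act on the second factor of $T\times T$. For $\cK\in D(T\times T)$ put
\[\cK\circ\cF=\pr_{1!}(\cK\otimes\pr_2^*\cF).\]
Let $d(t,t')=tt'^{-1}$, so that $d^*\cM\circ\cF=\cM*\cF$.

For a sublattice $\Lambda\subset\bX$, let $\iota_\Lambda:T_\Lambda=\Lambda\otimes\bG_m\to T$ be the natural map, and let
\[W(\Lambda)=\{u\in W:(1-u)\bX\subset\Lambda\}.\]
For $u\in W(\Lambda)$, the map $1-u$ defines a homomorphism $c_u:T\to T_\Lambda$. The formula $u(t,z)=(u(t),z\,c_u(t))$ defines an action of $W(\Lambda)$ on $T\times T_\Lambda$, and the map $a(t,z)=t\,\iota_\Lambda(z)$ is invariant. Thus, for $\cF\in D_W(T)$, the group $W(\Lambda)$ acts on
\[\cF_\Lambda:=a_!\pr_1^*\cF=\iota_{\Lambda!}\one*\cF.\]
This definition makes sense over any base.

The map $(a,\pr_1):T\times T_\Lambda\to T\times T$ is the base change of $\iota_\Lambda$ along $d$. So the action on $\cF_\Lambda$ comes from an equivariant structure on the kernel $d^*\iota_{\Lambda!}\one$, and this structure is trivial on $T\times\{1\}$.

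\begin{lemma}\label{mono}
Let $\Lambda'\subset\Lambda$ and $W'\subset W(\Lambda')$. An irreducible representation of $W'$ that occurs in $\cF_\Lambda$ also occurs in $\cF_{\Lambda'}$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda''\oplus\Lambda_1$, where $\Lambda''$ is the saturation of $\Lambda'$ in $\Lambda$. Then $\cF_\Lambda=\cF_{\Lambda''}*\iota_{\Lambda_1!}\one$, with $W'$ acting on the first factor. Moreover, $\cF_{\Lambda''}$ is the summand of $\cF_{\Lambda'}$ fixed by the $k$-points of the kernel of $T_{\Lambda'}\to T_{\Lambda''}$. The action of this finite group commutes with $W'$.
\end{proof}

Let $\cA$ be a toric object on $T$, attached to a subtorus $A$ and a character $\chi$. Put
\[\Lambda_\cA=\ker\chi\subset\bX,\qquad W_\cA=W(\Lambda_\cA),\qquad \cQ_\cA=d^*\cA[\dim T].\]
The object $\cQ_\cA$ is toric on $T\times T$.

\begin{lemma}\label{stab}
The stabilizer in $W$ of the isomorphism class of $\cQ_\cA$ is $W_\cA$. If $G$ has connected center, then $W_\cA$ is generated by reflections, and $\check\alpha\in\Lambda_\cA$ whenever $s_\alpha\in W_\cA$.
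\end{lemma}

\begin{proof}
We have $d(t,u(t'))=d(t,t')\cdot t'u(t')^{-1}$. So $u$ preserves the support of $\cQ_\cA$ if and only if $1-u$ maps $T$ to $A$. In that case
\[u^*\cQ_\cA\simeq\cQ_\cA\otimes\pr_2^*\cL_{\chi\circ(1-u)}.\]
This proves the first claim.

The torsion subgroup of $\bX/\Lambda_\cA$ is cyclic. Hence $\Lambda_\cA$ is the kernel of some $\xi\in\Hom(\bX,\bC^\times)$, and $W_\cA$ is the stabilizer of $\xi$. If $G$ has connected center, the derived group of its dual is simply connected. The centralizer of $\xi$ in the dual group is then connected \cite[Theorem 8.1]{St}, so $W_\cA$ is generated by reflections. Finally, each root is primitive in the character lattice, so $(1-s_\alpha)\bX=\bZ\check\alpha$.
\end{proof}

Since $\on{End}(\cQ_\cA)=\bK$, there is a unique $W_\cA$-equivariant structure on $\cQ_\cA$ that is trivial on $T\times\{1\}$. We call it \emph{standard}. It makes $W_\cA$ act on $\cA*\cF$.

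The object $\iota_{\Lambda!}\one[\on{rank}\Lambda]$ is a sum of pairwise non-isomorphic toric objects $\cA$, each with $\Lambda\subset\Lambda_\cA$. By uniqueness of the standard structures, the decomposition
\begin{equation}\label{summand}
\cF_\Lambda[\on{rank}\Lambda]=\bigoplus_\cA\cA*\cF
\end{equation}
is $W(\Lambda)$-equivariant. Up to translation and Tate twist, every toric $\cA$ appears in this sum for $\Lambda=\Lambda_\cA$.

\subsection{The kernel on a Bruhat cell}
For $\cM\in D(G)$, define $\Av_w\cM\in D(T)$ by pulling back along $T\times U\to G$, $(t,u)\mapsto\dot wtu$, and taking the compactly supported direct image to $T$. Its stalk at $t$ is $R\Gamma_c(\dot wtU,\cM)$. Applying the same operation to $\cS$ gives a $W$-equivariant object $\cK_w\in D(T\times T)$, and
\[\Av_w\Phi_\cF=(\cK_w\circ\cF)^W.\]

\begin{thm}\label{structure}
Let $G$ have connected center and let $w\in W$. There is a finite list of toric objects $\cA_i$ on $T$, representations $V_i$ of $W_{\cA_i}$ and integers $m_i$ with the following properties.
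\begin{enumerate}
\item For every $\cF\in D_W(T)$, the object $\Av_w\Phi_\cF$ is an iterated extension of the objects $\cM_i(\cF)[m_i]$, where
\[\cM_i(\cF)=\bigl(V_i\otimes(\cA_i*\cF)\bigr)^{W_{\cA_i}}.\]
\item In (E) and (D), suppose that $\cA*\cF$ is perverse for all toric $\cA$. Then each $\cM_i(\cF)$ is a subquotient of a perverse cohomology sheaf of $\Av_w\Phi_\cF$.
\item $\Av_w\Spr_E=0$ if and only if $(V_i\otimes E)^{W_{\cA_i}}=0$ for all $i$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: reduction to one copy of $T$.} By base change, $\cK_w$ is the compactly supported direct image of $\one$ under
\[\{(t,u,yB):y^{-1}\dot wtuy\in B\}\to T\times T,\qquad(t,u,yB)\mapsto(t,t'),\]
where $t'=y^{-1}\dot wtuy\bmod U$. Consider the stratum $yB\in B\dot vB/B$. Write $y=u_1\dot v$ with $u_1\in U\cap\dot vU^-\dot v^{-1}$, where $U^-$ is opposite to $U$. Replace the coordinate $u$ by $u_2=tuu_1t^{-1}$. The defining condition becomes $\dot wu_2\dot v\in u_1\dot vB$, which determines $u_1$. So the stratum is $T\times Y_v$, where
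\[Y_v=\{u_2\in U:\dot wu_2\dot v\in B\dot vB\}.\]
Define $\theta_v:Y_v\to T$ by $\dot wu_2\dot v\in U\theta_v(u_2)^{-1}\dot vU$. Then $t\,v(t')^{-1}=\theta_v(u_2)$. Hence $\cK_w$ is an iterated extension of the objects $v^*d^*\theta_{v!}\one$, for $v\in W$.

\emph{Step 2: $\theta_{v!}\one$ lies in $\cC(T)$.} Let $w=s_1\cdots s_l$ be reduced, with simple roots $\alpha_j$ and root homomorphisms $x_{\alpha_j}$. We have unique factorizations
\[\dot wu_2=u_3\,\dot s_1x_{\alpha_1}(a_1)\cdots\dot s_lx_{\alpha_l}(a_l),\qquad u_3\in U\cap\dot wU\dot w^{-1}.\]
We claim that the space of $(a_j,\dots,a_l)$ can be cut, by successive open and closed decompositions, into pieces $\bG_m^b\times\bA^c$ on which
\[\dot s_jx_{\alpha_j}(a_j)\cdots\dot s_lx_{\alpha_l}(a_l)\,\dot v=u'\,\phi(z)\,n\,u''.\]
Here $u',u''$ are morphisms from the piece to $U$, the element $n\in N_G(T)$ is constant, $z$ is the coordinate in $\bG_m^b$, and $\phi:\bG_m^b\to T$ is a homomorphism.

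We argue by descending induction on $j$, multiplying on the left by $\dot sx_\alpha(a)$. After adding to $a$ the $\alpha$-coordinate of $u'$, we may assume $u'=1$, because the rest of $u'$ moves past $\dot s$ and stays in $U$. If $n^{-1}(\alpha)>0$, the product lies in $U\dot s\phi(z)nU$ for every $a$. If $n^{-1}(\alpha)<0$, this is still true for $a=0$. For $a\neq0$ we use
\[\dot sx_\alpha(a)=x_\alpha(-a^{-1})\,\check\alpha(a)^{-1}\,x_{-\alpha}(a^{-1}),\]
which puts the product in $U\check\alpha(a)^{-1}\phi(z)nU$. This proves the claim.

Thus $Y_v$ is a union of pieces $\bG_m^b\times\bA^c$, on each of which $\theta_v$ is a translate of a homomorphism on $\bG_m^b$. Therefore $\theta_{v!}\one\in\cC(T)$.

\emph{Step 3: the filtration.} By the first two steps, $\cK_w$ lies in $\cC(T\times T)$, and its simple constituents have the form $v^*\cQ_\cA$. The group $W$ permutes the toric objects, so it acts on $\cC(T\times T)$ by $t$-exact equivalences. The truncation triangles of $\cK_w$ and the socle filtrations of its cohomology objects are functorial, hence $W$-equivariant.

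Let $\cN$ be a layer of one of these socle filtrations. It is semisimple, and $W$ permutes its isotypic components. By Lemma \ref{stab}, it is a direct sum of equivariant objects
\[\ind_{W_\cA}^W(V\otimes\cQ_\cA),\qquad V=\Hom(\cQ_\cA,\cN),\]
where $\cQ_\cA$ has the standard structure. These summands give our list. Applying $(-\circ\cF)^W$ to such a summand gives $(V\otimes(\cA*\cF))^{W_\cA}[\dim T]$, by Frobenius reciprocity. This proves (1).

Under the hypothesis of (2), the functor $(-\circ\cF)[-\dim T]$ takes every $v^*\cQ_\cA$ to a perverse sheaf. It is therefore $t$-exact on the category these objects generate. Taking $W$-invariants is also exact, and (2) follows.

For $\cF=\delta\otimes E$ we have $\cM_i(\cF)=(V_i\otimes E)^{W_{\cA_i}}\otimes\cA_i$, since the standard structure is trivial on $T\times\{1\}$. So (1) and (2) imply (3) in (E) and (D). In (M), apply the same argument to the realization of the filtration, which is legitimate because realization is $t$-exact.
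\end{proof}

For Coxeter elements the answer is explicit.

\begin{prop}\label{cox}
Let $G$ have connected center. Let $c$ be a product of the simple reflections of $W_L$, each taken once, and let $\Lambda$ be the coroot lattice of $L$. Up to shift and Tate twist,
\[\Av_c\Phi_\cF\simeq(\cF_\Lambda)^{W_L}.\]
Every element of the Bruhat cell of $c$ in $L$ is regular in $L$.
\end{prop}

\begin{proof}
By Proposition \ref{res} we may assume $L=G$. No non-empty subword of $c$ has product $1$. Hence a piece in Step 2 lies in $Y_v$ only if the case $n^{-1}(\alpha)<0$, $a\ne0$ occurs at every stage. This forces $v$ to be the longest element $w_0$. Moreover $Y_{w_0}=T_\Lambda\times\bA^{N-l}$, where $l$ is the length of $c$, and $\theta_{w_0}=\iota_\Lambda$.

In particular, the Borel subgroups containing a given element of $\dot cB$ form a complete subvariety of an affine space. They are finite in number, so the element is regular; this is a classical result of Steinberg.

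Up to shift and twist, $\cK_c$ is the sum of the $\cQ_\cA$ for $\cA$ as in \eqref{summand}. Each has $W_\cA=W$ and occurs once. Its equivariant structure therefore differs from the standard one by a character $V$ of $W$. If $V$ is non-trivial, then $\Spr_V$ vanishes on regular elements, so $\Av_c\Spr_V=0$. This contradicts Theorem \ref{structure}(3). So all these characters are trivial, and \eqref{summand} gives the formula.
\end{proof}

\section{Gamma motives}

In this section the base $S$ is again arbitrary.

\subsection{Types}
For a subgroup $W'\subset W$ generated by reflections, let $\Lambda(W')$ be the lattice spanned by the coroots $\check\alpha$ with $s_\alpha\in W'$. By \S\ref{avg}, the group $W'$ acts on $\cF_{\Lambda(W')}$.

\begin{definition}\label{type}
Let $E\neq0$ be a finite dimensional representation of $W$. An object $\cF\in D_W(T)$ has \emph{type $E$} if, for every reflection subgroup $W'$, each irreducible representation of $W'$ that occurs in $\cF_{\Lambda(W')}$ also occurs in $E$. It is \emph{central} if it has type $\sgn$.
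\end{definition}

This condition is stable under base change and can be checked on the geometric fibers over $S$. It is unaffected by the embedding $G\to G'$. By Lemma \ref{mono}, $\cF$ is central if and only if $s_\alpha$ acts by $-1$ on $\cF_{\bZ\check\alpha}$ for each root $\alpha$. The object $\delta\otimes E$ has type $E$, and so does $\cF\otimes\sgn\otimes E$ for central $\cF$.

\subsection{Mellin transform}
The next lemma compares Definition \ref{type} with the one in the introduction. Here Kummer local systems may have infinite order.

\begin{lemma}
Consider (D), or (E) in positive characteristic. Then $\cF$ has type $E$ if and only if, for every Kummer local system $\cL$, all irreducible constituents of the $W_\cL$-module $H_c^*(T,\cF\otimes\cL)$ occur in $E$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda(W')$. If $\iota_\Lambda^*\cL$ is non-trivial, then $H_c^*(T,\cF_\Lambda\otimes\cL)=0$ by the K\"unneth formula. Otherwise $W'\subset W_\cL$, and we use the Leray spectral sequence of $\pr_1:T\times T_\Lambda\to T$. The cohomology sheaves of $\pr_{1!}\one$ are constant. Their equivariant structure is trivial, since $W'$ fixes the fiber over $1$ pointwise. The sequence degenerates by the K\"unneth formula, so
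\[H_c^*(T,\cF_\Lambda\otimes\cL)\simeq H_c^*(T,\cF\otimes\cL)\otimes H^*_c(T_\Lambda),\]
with $W'$ acting trivially on the last factor. This applies in particular to $W'=W_\cL$.

A complex $\cM$ with $H^*_c(T,\cM\otimes\cL)=0$ for all $\cL$ is zero, by \cite[Proposition 3.4.5]{GL} (see \cite[\S5.1]{C1} for $D$-modules). Applying this to the isotypic components of $\cF_\Lambda$ proves the lemma.
\end{proof}

\subsection{Gamma motives on $T$ and on $G$}\label{gamma}
Fix $\cE\in D(\bA^1_S)$ whose compactly supported direct image to $S$ vanishes. One may take an Artin--Schreier sheaf or motive, or an exponential $D$-module. One may also take $S=\bA^1_\bZ$ and $\cE=j_*\one$, where $j$ is the complement of the diagonal in $\bA^1_S$. This last object plays the role of the exponential in the theory of exponential motives; compare \cite{FJ}.

Let $\ul=(\lambda_1,\dots,\lambda_r)$ be a collection of cocharacters that is $W$-stable as a multiset. No positivity is assumed. Put
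\[\Psi_T=\pr_{\ul!}\tr^*\cE,\qquad\pr_\ul(x)=\prod\lambda_i(x_i),\quad\tr(x)=\sum x_i\quad(x\in\bG_m^r).\]
Let $\widetilde W$ be the group of pairs $(w,\eta)\in W\times S_r$ with $w\lambda_i=\lambda_{\eta(i)}$ for all $i$. Permutation of the coordinates makes $\Psi_T$ equivariant for $\widetilde W$. As in \cite{BK2}, we twist this structure by $\sgn(w)\sgn(\eta)$. The argument below adapts those of \cite{BK2,CN,C2}.

\begin{prop}\label{gammacentral}
The twisted structure factors through $W$, and $\Psi_T\in D_W(T)$ is central.
\end{prop}

\begin{proof}
Let $b:\bG_m^r\times Y\to T$ be a map that depends on $x_i$ and $x_j$ only through $x_ix_j$. We claim that the transposition $(ij)$ acts by $-1$ on $b_!\tr^*\cE$, before the twist. The quotient of $\bG_m^2$ by the transposition is $\bA^1\times\bG_m$, with coordinates $x_i+x_j$ and $x_ix_j$. The invariant summand is a direct image from this quotient. It vanishes, as one sees by integrating a translate of $\cE$ along $\bA^1$ first. This proves the claim.

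The kernel of $\widetilde W\to W$ is generated by the transpositions $(ij)$ with $\lambda_i=\lambda_j$. By the claim, it acts trivially after the twist.

Let $\alpha$ be a root. Lift $s_\alpha$ to an involution $\eta$ that fixes every $i$ with $s_\alpha\lambda_i=\lambda_i$. Then $\eta$ is a product of disjoint transpositions $(i\,i')$, where $\lambda_{i'}=\lambda_i-n_i\check\alpha$ and $n_i=\langle\alpha,\lambda_i\rangle$. We have
\[(\Psi_T)_{\bZ\check\alpha}=b_!\tr^*\cE,\qquad b:\bG_m^r\times\bG_m\to T,\quad b(x,z)=\pr_\ul(x)\check\alpha(z).\]
The untwisted action of $s_\alpha$ is induced by $(x,z)\mapsto(\eta x,\ z\prod(x_i/x_{i'})^{n_i})$, the product being over the transpositions.

The coordinate $z'=z\prod x_{i'}^{-n_i}$ is invariant under this involution. In the coordinates $(x,z')$, the map $b$ depends on each pair $x_i,x_{i'}$ only through its product. By the claim, the untwisted action is $\sgn(\eta)$. The twisted action is therefore $-1$.
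\end{proof}

\begin{definition}
The \emph{gamma motive}, or gamma sheaf, on $G$ is $\Psi_G=\Phi_{\Psi_T}$. For a representation $E$ of $W$ we put $\Psi_{G,E}=\Phi_{\Psi_T\otimes\sgn\otimes E}$.
\end{definition}

Thus $\Psi_G=\Psi_{G,\sgn}$, and the $\Psi_{G,E}$ with $E$ irreducible are the multiplicity objects of the $W$-action on $\Ind(\Psi_T)$. For the usual choices of $\cE$, the object $\Psi_G$ is the gamma sheaf of \cite{BK2} up to shift and twist.

\section{The Braverman--Kazhdan conjecture}

Let $k$ be algebraically closed and $x\in G(k)$. We say that $\cM\in D(G_k)$ is \emph{acyclic along $xP$} if $R\Gamma_c(yU_P,\cM)=0$ for every geometric point $y$ of $xP$.

\begin{thm}\label{main}
Let $\cF\in D_W(T)$ have type $E$, and let $x$ be a geometric point of $G$. If $\Spr_E$ is acyclic along $xP$, then so is $\Phi_\cF$. In particular, $R\Gamma_c(xU_P,\Phi_\cF)=0$ whenever $xP\cap Z_E=\emptyset$.
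\end{thm}

In (E) and (D) the hypothesis on $\Spr_E$ cannot be weakened, because $\delta\otimes E$ has type $E$.

\begin{proof}
By base change we may assume that $S$ is the spectrum of an algebraically closed field. Replacing $G$ by $G'$, we may assume that the center is connected. By Lemma \ref{vanishing} below, we may assume that $P$ is a Borel subgroup. After conjugation, $xP=\dot wB$ for some $w\in W$. So we are given $\Av_w\Spr_E=0$, and we must prove $\Av_w\Phi_\cF=0$.

Let $(\cA,V)$ be one of the pairs in Theorem \ref{structure}. By part (3) of that theorem, $(V\otimes E)^{W_\cA}=0$. Let $\tau$ be an irreducible representation of $W_\cA$ that occurs in $\cA*\cF$. By \eqref{summand}, it occurs in $\cF_{\Lambda_\cA}$. By Lemma \ref{stab}, $W_\cA$ is a reflection subgroup and $\Lambda(W_\cA)\subset\Lambda_\cA$. Lemma \ref{mono} shows that $\tau$ occurs in $\cF_{\Lambda(W_\cA)}$, and hence in $E$. Therefore $(V\otimes\tau)^{W_\cA}=0$.

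It follows that $(V\otimes(\cA*\cF))^{W_\cA}=0$ for every pair, and Theorem \ref{structure}(1) gives the result.
\end{proof}

\begin{corollary}\label{BKmot}
Let $\pi:G\to G/U_P$ be the projection and $i:L=P/U_P\to G/U_P$ the inclusion. If $\cF$ is central, then $\pi_!\Phi^G_\cF\simeq i_*\Phi^L_\cF\tw{-\dim U_P}$. In particular,
\[\pi_!\Psi_G\simeq i_*\Psi_L\tw{-\dim U_P}.\]
\end{corollary}

\begin{proof}
Since $Z_\sgn=\{1\}$, all geometric stalks of $\pi_!\Phi_\cF$ outside $L$ vanish. Now apply Propositions \ref{res} and \ref{gammacentral}.
\end{proof}

The acyclicity theorem of \cite{C1} follows by Verdier duality, taking $P=B$ in setting (D).

\subsection{A vanishing lemma}
The next argument is the one behind \cite[Theorem 3.6]{MV}. A reduction of this kind from parabolic to Borel subgroups appears in \cite{C4}.

\begin{lemma}\label{vanishing}
An object $\cM$ is acyclic along $xP$ if and only if it is acyclic along $yB'$ for every geometric point $(y,B')$, where $y\in xP$ and $B'\subset P$ is a Borel subgroup.
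\end{lemma}

\begin{proof}
Let $\cM'\in D(L)$ be the compactly supported direct image of $\cM|_{xP}$. The first condition says that $\cM'=0$. The second says that $R\Gamma_c(yU',\cM')=0$ for all $y\in L$ and all maximal unipotent subgroups $U'\subset L$. So the first implies the second, and for the converse we may assume $L=G$.

Let $\nu:G\times^BU\to G$ be the Springer map, and let $\cM'_y$ be the pull-back of $\cM'$ by $g\mapsto yg$. The direct image of $\nu^*\cM'_y$ on $\cB$ has zero stalks, so $R\Gamma_c(G,\cM'_y\otimes\nu_!\one)=0$.

Let $\delta_1$ be the skyscraper at $1\in G$. The Gysin and restriction maps for the section $\cB\subset G\times^BU$, with the unit and trace maps of $\cB$, give morphisms
\[\delta_1\tw{-N}\to\nu_!\one\to\delta_1\tw{-N}.\]
Their composite is the degree of the top Chern class of the normal bundle. This bundle has the same Chern roots as $T^*\cB$, so the degree is $\pm|W|$. Hence $\delta_1\tw{-N}$ is a summand of $\nu_!\one$, and the stalk of $\cM'$ at $y$ is zero.
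\end{proof}

\subsection{Optimality}
For the rest of this section the base is an algebraically closed field. Let $Z\neq\emptyset$ be a closed union of unipotent classes, and let $E_Z$ be the sum of the irreducible $E$ with $Z_E\subset Z$.

\begin{thm}\label{sharp}
Let $\cE$ be a non-trivial Artin--Schreier sheaf or exponential $D$-module.
\begin{enumerate}
\item $\Psi_{G,E}$ is acyclic along $xP$ if and only if $\Spr_E$ is.
\item $\Psi_{G,E_Z}$ is acyclic along $xP$ if and only if $xP\cap Z=\emptyset$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) As before, we may assume that the center is connected and that $xP=\dot wB$. The complex $\Psi_T[r]$ is the convolution of the complexes $\lambda_{i!}(\cE|_{\bG_m})[1]$. Convolution with each of them is $t$-exact, as we now check.

If $\lambda_i=0$, it is tensoring with a line in degree zero. If $\lambda_i$ is primitive, write $T=\bG_m\times T_1$ accordingly. The functor is then the composite of inversion on $\bG_m$, extension by zero to $\bA^1$, Fourier transform and restriction to $\bG_m$, all of which are $t$-exact. If $\lambda_i$ is $n$ times a primitive cocharacter, pull-back by $[n]\times\on{id}$ reduces us to the primitive case.

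Hence $\cA*\Psi_T[r]$ is perverse for every toric $\cA$. It is also non-zero. Indeed, choose a Kummer local system $\cL$ with $H_c^*(T,\cA\otimes\cL)\neq0$, and use the K\"unneth formula together with $\dim H_c^*(\bG_m,\cE\otimes\lambda_i^*\cL)=1$.

Since $\Psi_T$ is central, $W_\cA$ acts on $\cA*\Psi_T$ by $\sgn$, as in the proof of Theorem \ref{main}. So for $\cF=\Psi_T[r]\otimes\sgn\otimes E$ we have
\[\cM_i(\cF)=(V_i\otimes E)^{W_{\cA_i}}\otimes(\cA_i*\Psi_T[r]).\]
The three parts of Theorem \ref{structure} now give (1).

(2) We first show that all perverse constituents of the constant sheaf $\one_Z$ are summands of $\cN=\Ind(\delta)[2N]$. This follows from the orthogonality of the Springer block (compare \cite{RR}), whose proof we recall.

Let $\cM$ be a simple $G$-equivariant perverse sheaf on the unipotent variety that is not a summand of $\cN$. In the equivariant derived categories,
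\[\Hom(\cM,\cN[j])=\Hom(\Res_B\cM,\delta[j]).\]
Parabolic restriction is $t$-exact on equivariant complexes \cite[Theorem 5.4]{BY}, so $\Res_B\cM$ is a sum of copies of $\delta$. Taking $j=0$ shows that it is zero. Thus $\Hom(\cM,\cN[j])=0$ for all $j$, and by duality $\Hom(\cN,\cM[j])=0$.

Consequently, either all constituents of an indecomposable equivariant complex on the unipotent variety are summands of $\cN$, or none is. The constant sheaf on a connected component of $Z$ is indecomposable. One of its constituents is the intersection complex of the closure of an open class, which is a summand of $\cN$. This proves the assertion.

Now let $y\in xP\cap Z$. The variety $yU_P\cap Z$ is non-empty, so $R\Gamma_c(yU_P,\one_Z)\ne0$. Hence $R\Gamma_c(yU_P,\Spr_E)\neq0$ for some irreducible $E$ with $Z_E\subset Z$. By (1), $\Psi_{G,E_Z}$ is not acyclic along $xP$. The other implication is Theorem \ref{main}.
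\end{proof}

\subsection{The converse}
Since $Z$ is stable under conjugation, $ZB$ is the union of the Bruhat cells that meet $Z$.

\begin{thm}\label{converse}
Assume that $Z=\{1\}$ or that $G=\on{GL}_n$. Then $\cF\in D_W(T)$ has type $E_Z$ if and only if $R\Gamma_c(xU,\Phi_\cF)=0$ for all geometric points $x\notin ZB$.
\end{thm}

\begin{proof}
One direction is Theorem \ref{main}. Assume the vanishing.

Let $Z=\{1\}$. We may suppose that the center is connected. For a simple root $\alpha$, Proposition \ref{cox} shows that $s_\alpha$ has no invariants on $\cF_{\bZ\check\alpha}$. Every root is conjugate to a simple one, so $\cF$ is central.

Let $G=\on{GL}_n$. Write $E_\mu$ for the irreducible representation attached to a partition $\mu$, with $E_{(n)}$ trivial. Then $Z_{E_\mu}$ is the closure of the class of Jordan type $\mu$. Up to conjugacy, a reflection subgroup is a standard Young subgroup $W'=\prod S_{n_i}$. Suppose that $\tau=\boxtimes_iE_{\mu^i}$ occurs in $\cF_{\Lambda(W')}$, and let $\mu$ be the union of the partitions $\mu^i$.

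Let $L$ be the standard Levi subgroup with $W_L=\prod S_{\mu^i}\subset W'$. Then $\tau^{W_L}\neq0$. By Lemma \ref{mono} and Proposition \ref{cox}, $\Av_c\Phi_\cF\neq0$ for a Coxeter element $c$ of $W_L$. So $B\dot cB$ contains an element $z\in Z$.

The image of $z$ in $L$ is regular unipotent by Proposition \ref{cox}, so it has Jordan type $\mu$. It is a limit of conjugates of $z$, hence lies in $Z$. Thus $E_\mu\subset E_Z$. By the Littlewood--Richardson rule, $\tau$ occurs in $E_\mu$.
\end{proof}

\begin{prop}\label{G2}
Let $G$ be of type $G_2$, in setting (E) and in large characteristic. There are $Z$ and $\cF$ such that $R\Gamma_c(xU,\Phi_\cF)=0$ for all $x\notin ZB$, although $\cF$ does not have type $E_Z$.
\end{prop}

\begin{proof}
The unipotent classes are totally ordered and have codimensions $2,4,6,8,14$ in $G$. Let $Z$ be the closure of the class of codimension $6$; it contains all root elements. Let $C$ be the class of codimension $4$, whose component group is $S_3$. Let $E$ be the Springer representation attached to $C$ and the two-dimensional irreducible representation $\rho$ of $S_3$.

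We use two theorems of Lusztig \cite{L2,L3}. If $w$ is elliptic and of minimal length in its conjugacy class, then the smallest unipotent class meeting $B\dot wB$ has codimension equal to the length of $w$. Moreover, $B$ acts transitively on the intersection. These theorems apply to the elements of lengths $2,4,6$. Every other $w\neq1$ is a reflection, and its cell contains a root element. So the cells outside $ZB$ are those of lengths $2$ and $4$.

We claim that $R\Gamma_c(B\dot wB,\Spr_E)=0$ for these $w$. In length $2$ the cell misses $Z_E=\overline C$. In length $4$, $w$ is a Coxeter element of the subgroup $\on{SL}_3$ generated by the long root subgroups. So the cell contains a regular unipotent element $u$ of $\on{SL}_3$. This element lies in $C$, and the center of $\on{SL}_3$ maps onto the subgroup of order $3$ of its component group. We have $B\dot wB\cap\overline C=B/\Gamma$, where $\Gamma$ is the centralizer of $u$ in $B$. The intersection has dimension at least $12+10-14=\dim B$, so $\Gamma$ is finite. It contains the center of $\on{SL}_3$, so the cohomology is $H_c^*(B)\otimes\rho^\Gamma=0$. This proves the claim.

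Hence $R\Gamma_c(T,\Av_w\Spr_E)=0$. By conjugation, $\Av_w\Spr_E$ is equivariant for $T$ acting through the isogeny $t\mapsto w^{-1}(t)t^{-1}$. Its constituents are therefore Kummer local systems on $T$, and none of them is trivial.

Let $\cF_0$ be a non-zero central local system with unipotent monodromy; one is constructed in \cite[Lemma 6.3]{C4}. Put $\cF=\cF_0\otimes\sgn\otimes E$. It has type $E$. It does not have type $E_Z$, since $H_c^*(T,\cF_0)\neq0$.

Consider the terms $\cM_i(\cF)$ for $w$ of length $2$ or $4$. If $(V_i\otimes E)^{W_{\cA_i}}=0$, the term vanishes as in the proof of Theorem \ref{main}. Otherwise $\cA_i$ is a constituent of $\Av_w\Spr_E$, by Theorem \ref{structure}(2). It is then a non-trivial Kummer local system, so $\cA_i*\cF=0$. Thus $\Av_w\Phi_\cF=0$.
\end{proof}

\section{Non-linear Fourier transforms}

Braverman and Kazhdan observed that acyclicity implies compatibility with induction. We carry out this deduction for motives, over an arbitrary base $S$.

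\begin{thm}\label{commutes}
For central $\cF\in D_W(T)$ and any $\cM\in D(T)$, there is a natural isomorphism
\[\Phi_\cF*\Ind(\cM)\simeq\Ind(\cF*\cM)\tw{-N}.\]
In particular, $\Psi_G*\Ind(\cM)\simeq\Ind(\Psi_T*\cM)\tw{-N}$.
\end{thm}

\begin{proof}
Let $q:\widetilde G\to T$ be the projection and $e:\widetilde G\to G\times\cB$ the inclusion. For $\cN\in D(G)$, let $\cN\star\cM$ be the compactly supported direct image of $\cN\boxtimes q^*\cM$ under
\[G\times\widetilde G\to G\times\cB,\qquad(g_1,g_2,yB)\mapsto(g_1g_2,yB).\]
Its direct image to $G$ is $\cN*\Ind(\cM)$.

The closed subscheme $\widetilde G\times_\cB\widetilde G\subset\widetilde G\times\widetilde G$ is an $\bA^N$-bundle over $\widetilde G\times_T(T\times T)$, via multiplication. Restriction to it gives the second of the maps
\[\Phi_\cF\star\cM\to\Ind(\cF)\star\cM\to e_*q^*(\cF*\cM)\tw{-N}.\]
We check on geometric points that the composite is an isomorphism. By conjugation, it is enough to consider points $(g,B)$. The stalk of the source there is the compactly supported cohomology of $B$ with coefficients in $\Phi_\cF(gb^{-1})\otimes\cM(b\bmod U)$.

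If $g\notin B$, this stalk vanishes by Corollary \ref{BKmot}, and so does the stalk of the target. If $g\in B$, the map is a stalk of the convolution of $\cM$ with the isomorphism $\Res_B\Phi_\cF\to\cF\tw{-N}$ of Proposition \ref{res}. Taking the direct image to $G$ proves the theorem.
\end{proof}

\end{document}
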